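\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\smallbreakheading}[1]{\par\medskip\noindent\textit{#1}\par\smallskip}

\begin{document}

\title[Embedding layer-rainbow hypercubes]{Embedding Complete, Partial, and Orthogonal Layer-Rainbow Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian proved that, for $n>m$, a layer-rainbow cube of order $m$ embeds in one of order $n$ exactly when $n\ge2m$. We strengthen this in three ways. First, we prove his conjecture that the same threshold holds in every dimension. Second, we allow empty cells. Every partial layer-rainbow cube of order $m$ embeds in every order $n\ge2m$, which is best possible, and $n\ge3m$ suffices for partial hypercubes of any dimension. Third, for large $m$ the threshold remains $2m$ for orthogonal pairs of cubes, and for any fixed number of mutually orthogonal hypercubes of dimension at least four. This settles his conjecture on orthogonal pairs for all but finitely many pairs of orders.
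\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{layer} of $[n]^d$ consists of the cells with a given value in a given coordinate. A \emph{partial layer-rainbow hypercube} of order $n$ and dimension $d$ assigns symbols from a set of size $n^{d-1}$ to some of the cells of $[n]^d$, with no symbol repeated in a layer. When no cell is empty we omit the word ``partial''; each layer then contains every symbol. Dimension two gives Latin squares, and dimension three gives the \emph{layer-rainbow cubes} of Kishen \cite{Kishen}.

The cells can be viewed as the edges of the complete $d$-partite $d$-uniform hypergraph with parts of size $n$. A layer-rainbow hypercube is then a one-factorization, and a partial one is a collection of $n^{d-1}$ edge-disjoint matchings.

A partial hypercube $L$ of order $m$ \emph{embeds} in a hypercube $A$ of order $n$ if, after relabeling symbols, $A$ agrees with $L$ on the filled cells of $[m]^d\subseteq[n]^d$. Evans \cite{Evans} showed that every partial Latin square of order $m$ embeds in every order $n\ge2m$. Bahmanian \cite[Theorem~1.1]{B} showed that, for $n>m$, a complete cube embeds if and only if $n\ge2m$. He conjectured the same threshold in all dimensions and observed that it is necessary. We confirm the conjecture.

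\begin{theorem}\label{thm:complete}
Let $d\ge2$ and $n>m$. A $d$-dimensional layer-rainbow hypercube of order $m$ embeds in one of order $n$ if and only if $n\ge2m$.
\end{theorem}

The proof is short. It uses a product construction that appears, for $d=3$ and for a different purpose, in the proof of \cite[Theorem~4.2]{B}. Like the proof of \cite[Theorem~1.1]{B}, it builds some hypercube with a subhypercube of order $m$ and then substitutes the given one. This is not available for a partial hypercube, which need not be completable in its own order. Our main result is the following analogue of Evans's theorem.

\begin{theorem}\label{thm:partial}
Let $L$ be a partial layer-rainbow hypercube of order $m$ and dimension $d\ge3$. Then $L$ embeds in a layer-rainbow hypercube of order $n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d=3$ and $n\ge2m$;
\item[(ii)] $d$ is arbitrary and $n\ge3m$.
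\end{enumerate}
\end{theorem}

Part (i) is best possible by Theorem~\ref{thm:complete}, and the bound in (ii) does not depend on the dimension. For comparison, consider complete $h$-uniform hypergraphs that are not multipartite. H\"aggkvist and Hellgren \cite{HH} obtained the threshold $2m$ for extending one-factorizations, subject to divisibility. Extensions of arbitrary proper colorings, which may use all the colors of the larger factorization, are studied in \cite{BCruse,BR,WFW}. The general bound of Wang, Feng, and Wang \cite{WFW} is $n>(m-1)/(1-2^{1/(1-h)})+h-1$, which grows linearly with $h$. For complete symmetric layer-rainbow cubes, see \cite{BSym}.

Following \cite{B,BS}, two layer-rainbow hypercubes on the same cells are \emph{orthogonal} if no ordered pair of symbols occurs in two cells. A family embeds in another if corresponding members embed, the symbols of each member being relabeled independently. Bahmanian proved that an orthogonal pair of cubes of order $m\ge3$ embeds in an orthogonal pair of every order $n\ge3m$, gave a criterion for $n=2m$, and conjectured that $n\ge2m$ always suffices \cite[Theorems~4.2 and~4.3]{B}.

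\begin{theorem}\label{thm:orth}
For every $t\ge2$ there is an $m_0$ with the following property. Let $n>m\ge m_0$, and suppose that $(d,t)=(3,2)$ or $d\ge4$. Then $t$ mutually orthogonal $d$-dimensional layer-rainbow hypercubes of order $m$ embed in $t$ mutually orthogonal ones of order $n$ if and only if $n\ge2m$.
\end{theorem}

Thus only finitely many pairs $(m,n)$ remain in the conjecture on orthogonal pairs. We do not settle these. We also do not decide whether $2m$ can replace $3m$ in Theorem~\ref{thm:partial}(ii) when $d\ge4$.

For Theorem~\ref{thm:partial} we merge only the new coordinate values, as Bahmanian and Rodger \cite{BR} do for complete hypergraphs. Each symbol then becomes a partition of the old values. In arbitrary dimension we start from the partitions of a product hypercube and correct them by telescoping changes, made separately for each cell. In dimension three we use edge-colorings of a tripartite multigraph. For Theorem~\ref{thm:orth} we construct a family in which pairs of old symbols recur only in a fixed pattern, and we relabel the given family to avoid that pattern.

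\section{Preliminaries}

Throughout, $k=n-m$. The values in $[m]$ are \emph{old} and the other values in $[n]$ are \emph{new}. We identify $[m]$ with $\mathbb Z_m$ when adding old values. For $n\ge2m$ there is a Latin square on $[n]$ whose first $m$ rows and columns form a subsquare on $[m]$ \cite{Evans}.

\begin{lemma}\label{lem:product}
If $U$ is a Latin square of order $n$, then
\[
 U^{(d)}(x_1,\dots,x_d)=\bigl(U(x_1,x_2),\dots,U(x_1,x_d)\bigr)
\]
is a layer-rainbow hypercube of order $n$.
\end{lemma}

\begin{proof}
The symbol in a cell, together with any one coordinate, determines $x_1$. The symbol and $x_1$ determine all the other coordinates. Hence no symbol is repeated in a layer.
\end{proof}

Let $V=V_1\cup\dots\cup V_d$, where $V_i=\{i\}\times[m]$. A \emph{piece} is a nonempty subset of $V$ with at most one vertex in each $V_i$. The \emph{trace} of a cell $x\in[n]^d$ is $\{(i,x_i):x_i\le m\}$, so a piece of size $r$ is the trace of exactly $k^{d-r}$ cells. We identify the cells of $[m]^d$ with the pieces of size $d$. For $x\in[m]^d$ and $I\subseteq[d]$, write $x|_I=\{(i,x_i):i\in I\}$.

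An \emph{outline} is a list of $n^{d-1}$ partitions of $V$ into pieces such that
\begin{enumerate}
\item[(O1)] each partition has at most $n$ pieces;
\item[(O2)] each piece of size $r\ge2$ belongs to exactly $k^{d-r}$ of the partitions.
\end{enumerate}
In a layer-rainbow hypercube of order $n$, the nonempty traces of the cells with a given symbol partition $V$, and these partitions form an outline. The converse is a standard detachment argument in the manner of Baranyai \cite{Baranyai} and Hilton \cite{Hilton}.

\begin{lemma}\label{lem:detach}
Every outline is the outline of a layer-rainbow hypercube of order $n$.
\end{lemma}

\begin{proof}
Each vertex $v$ lies in $n^{d-1}=\sum_{r=1}^d\binom{d-1}{r-1}m^{r-1}k^{d-r}$ pieces of the outline, counted with multiplicity. By (O2), the pieces of size at least two account for the terms with $r\ge2$. So $\{v\}$ occurs $k^{d-1}$ times. Add empty sets to each partition until it has $n$ members. In total this adds $n^d-\sum_{r=1}^d\binom dr m^rk^{d-r}=k^d$ empty sets.

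Write each member as a word in $([m]\cup\{*\})^d$, with a star in every coordinate that it misses. Every word with $s$ stars now occurs $k^s$ times. In each coordinate, the $n$ words of a partition show each old value once and $k$ stars.

We replace the stars by new values, one coordinate at a time. For coordinate $i$, take each word with a star in that coordinate and divide its copies into groups of size $k$. Form the bipartite multigraph between partitions and groups in which each copy joins its partition to its group. It is $k$-regular, so by K\"onig's theorem its edges can be properly colored with the $k$ new values. Replace the star in coordinate $i$ of each copy by its color. Each partition now shows every value of $[n]$ once in coordinate $i$. Moreover, every word that has $s$ stars, no star in a treated coordinate, and no new value in an untreated coordinate occurs $k^s$ times.

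After $d$ steps each cell of $[n]^d$ occurs once. Give it the symbol of its partition.
\end{proof}

A cell of $[m]^d$ is the trace of no other cell. So to embed $L$ it suffices to find an outline, and to assign distinct partitions to the symbols of $L$, so that each of these partitions contains all the cells carrying its symbol.

We also need a familiar fact about edge-colorings \cite{McD72}.

\begin{lemma}\label{lem:balance}
If a multigraph has a proper edge-coloring with $q$ colors, then it has one in which the sizes of the $q$ color classes differ by at most one.
\end{lemma}

\begin{proof}
If two classes differ in size by at least two, some component of their union is a path with one more edge from the larger class. Exchanging the colors on this path decreases the sum of the squares of the class sizes.
\end{proof}

\section{Embedding one hypercube}

\smallbreakheading{Complete hypercubes}

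\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The necessity is the count from \cite{B}. Each of the $m^{d-1}$ given symbols already occurs in every layer with an old index. Its other $k$ occurrences therefore lie among the $k^d$ cells with no old coordinate. Hence $m^{d-1}k\le k^d$, that is, $k\ge m$.

For $n\ge2m$, take a Latin square $U$ of order $n$ with a subsquare on $[m]$. By Lemma~\ref{lem:product}, $U^{(d)}$ is layer-rainbow, and its restriction to $[m]^d$ is a layer-rainbow hypercube on the symbols $[m]^{d-1}$. Replace this restriction by the given hypercube, written on the same symbols. The set of symbols in each layer is unchanged.
\end{proof}

For the rest of the section, $L$ is a partial hypercube of order $m$, and ``cell'' means a cell of $[m]^d$ unless otherwise stated. For $\alpha=(\alpha_2,\dots,\alpha_d)\in\mathbb Z_m^{d-1}$, let
\[
 R_\alpha=\{(p,p+\alpha_2,\dots,p+\alpha_d):p\in\mathbb Z_m\}.
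\]
Each $R_\alpha$ is a partition of $V$, and each cell belongs to exactly one $R_\alpha$.

\smallbreakheading{Partial hypercubes of arbitrary dimension}

A \emph{shape} is a partition $\pi$ of $[d]$ into nonempty blocks. The \emph{slot} of shape $\pi$ at a cell $x$ is the set of pieces $\{x|_I:I\in\pi\}$. A \emph{batch} of shape $\pi$ consists of $m^{d-1}$ partitions of $V$, one for each $\alpha$, namely the union of the slots of shape $\pi$ at the cells of $R_\alpha$. A batch thus contains exactly one slot at each cell. We shall use the shapes
\[
 \tau_s=\bigl\{[s-1],\{s\},\{s+1,\dots,d\}\bigr\}\quad(2\le s\le d-1),
 \qquad \tau_d=\bigl\{[d-1],\{d\}\bigr\}.
\]

\begin{lemma}\label{lem:base}
If $n\ge3m$, there is an outline containing disjoint batches, one of each shape with at most two blocks and one of each of the shapes $\tau_2,\dots,\tau_{d-1}$.
\end{lemma}

\begin{proof}
Take as symbols the pairs $(1,a)$ and $(2,a)$ with $a\in\mathbb Z_m$, together with a set $\Sigma$ of $n-2m\ge m$ further symbols. Name $m$ of the members of $\Sigma$ as $(3,a)$, $a\in\mathbb Z_m$. Define the first $m$ columns of an $n\times n$ array $U$ by
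\[
 U(p,v)=(1,v-p),\qquad U(m+p,v)=(2,v-p)\qquad(p,v\in[m]),
\]
using the first $m$ columns of a Latin square on $\Sigma$ for the last $n-2m$ rows. Each of these columns contains every symbol, and no row has a repetition. By M.~Hall's theorem \cite{Hall}, $U$ can be completed to a Latin square.

Consider the symbol $((j_2,\alpha_2),\dots,(j_d,\alpha_d))$ of $U^{(d)}$, where at most one $j_i$ equals $3$. Put $j_1=1$ and $I_h=\{i:j_i=h\}$. This symbol occurs once for each value of the first coordinate. For $p\in[m]$ and $x=(p,p+\alpha_2,\dots,p+\alpha_d)$, the occurrence with first coordinate $p$ has trace $x|_{I_1}$, and the occurrence with first coordinate $m+p$ has trace $x|_{I_2}$. The remaining traces are empty, except that when $I_3=\{i\}$ they include the $m$ singletons of $V_i$.

Fixing $j_2,\dots,j_d$ and varying $\alpha$ therefore gives a batch whose shape consists of the nonempty sets among $I_1,I_2,I_3$. Every required shape arises in this way.
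\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}\textup{(ii)}]
We modify the outline of Lemma~\ref{lem:base} in three steps. In the second and third steps we only replace a slot at a cell by another slot at the same cell, always with at most three pieces. The partitions involved remain partitions of $V$ and have at most $3m\le n$ pieces. Condition (O2) ignores singletons, so we need only follow the pieces of size at least two.

\emph{Step 1: the filled cells.}
Index the symbols of $L$ by $\alpha\in\mathbb Z_m^{d-1}$. Let $M_\alpha$ be the set of cells with symbol $\alpha$, and let $W_\alpha\subseteq V$ be their union. For $x\in R_\alpha$, put
\[
 J(x)=\{i:(i,x_i)\notin W_\alpha\}.
\]
The members of $M_\alpha$ and the nonempty sets $x|_{J(x)}$, $x\in R_\alpha$, partition $V$. Whenever $J(x)=[d]$, split this piece into $x|_{[d-1]}$ and $x|_{\{d\}}$, and redefine $J(x)=[d-1]$. The resulting partition has at most $|M_\alpha|+2m\le n$ pieces. Use it in place of $R_\alpha$ in the batch of shape $\{[d]\}$.

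Condition (O2) now fails in just two ways. Every empty cell of $L$ is missing, and each cell $x$ with $|J(x)|\ge2$ has contributed one surplus copy of $x|_{J(x)}$.

\emph{Step 2: the empty cells.}
Let $x$ be an empty cell. For $s=2,\dots,d$, take the slot at $x$ in the batch of shape $\tau_s$, and merge $x|_{[s-1]}$ and $x|_{\{s\}}$ into $x|_{[s]}$. These changes telescope. Apart from singletons, their total effect is to add the piece $x|_{[d]}=x$.

There is still a slot at $x$ of every shape with two blocks. Indeed, the only such slot that was altered had shape $\tau_d$, and the merger for $s=d-1\ge2$ has produced another slot of that shape.

\emph{Step 3: the surplus pieces.}
Let $x$ be a cell with $J(x)=\{j_1,\dots,j_r\}$ and $r\ge2$, and put $J_s=\{j_1,\dots,j_s\}$. Since $J(x)\ne[d]$, the shapes $\{J_s,[d]\setminus J_s\}$ for $2\le s\le r$ have two blocks. They are distinct, as their blocks containing $j_1$ are distinct. For each such $s$, take a slot of this shape at $x$ and split $x|_{J_s}$ into $x|_{J_{s-1}}$ and $x|_{\{j_s\}}$. Apart from singletons, the total effect is to remove one copy of $x|_{J(x)}$.

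Changes made for different cells involve different slots, so all of them can be made. The result is an outline in which the sets $M_\alpha$ lie in distinct partitions. Lemma~\ref{lem:detach} gives the embedding.
\end{proof}

\smallbreakheading{Partial cubes}

\begin{proof}[Proof of Theorem~\ref{thm:partial}\textup{(i)}]
The case $m=1$ follows from Theorem~\ref{thm:complete}, so let $m\ge2$. Let $G=kK_{m,m,m}$ be the multigraph on $V$ with $k$ copies of every piece of size two. We shall color all the cells and all the edges of $G$ with $n^2$ colors, extending $L$, so that the members of each color class are pairwise disjoint and
\begin{equation}\label{eq:size}
 2a+s\ge3m-n
\end{equation}
for every class with $a$ cells and $s$ edges. Adding singletons turns such a class into a partition of $V$ with $3m-2a-s\le n$ pieces. This gives an outline, and Lemma~\ref{lem:detach} completes the proof. Since $n\ge2m$, the inequality $2a+s\ge m$ implies \eqref{eq:size}.

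For $\alpha\in\mathbb Z_m^2$, let $Z_\alpha$ be the Hamilton cycle that visits
\[
 (1,p),\quad(2,p+\alpha_2),\quad(3,p+\alpha_3)
\]
successively for $p=1,\dots,m$. Every piece of size two lies on exactly $m$ of these $m^2$ cycles. We may therefore regard them as edge-disjoint subgraphs of $G$, and they decompose $G$ when $k=m$.

Call a symbol of $L$ \emph{rare} if it occurs fewer than $m/2$ times. Call $\alpha$ \emph{vacant} if all cells of $R_\alpha$ are empty. By comparing the numbers of rare symbols and vacant indices, we can name the symbols $c_\alpha$, $\alpha\in\mathbb Z_m^2$, so that
\begin{equation}\label{eq:pairing}
 \text{every vacant index has a rare symbol, or every rare symbol has a vacant index.}
\end{equation}
Let $a_\alpha$ be the number of occurrences of $c_\alpha$, and let $e_\alpha$ be the number of empty cells in $R_\alpha$. Then $\sum_\alpha(a_\alpha+e_\alpha)=m^3$.

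The cycle $Z_\alpha$ has $m$ disjoint edges between $V_1$ and $V_2$, and at most $2a_\alpha$ of them meet a cell of color $c_\alpha$. Give color $c_\alpha$ to exactly $\max\{0,m-2a_\alpha\}$ of the others. Give a new color $f_\alpha$ to the empty cells of $R_\alpha$ and to the edges $x|_{\{2,3\}}$ of $Z_\alpha$ for which $x\in R_\alpha$ is filled. These $2m^2$ classes consist of disjoint sets and satisfy $2a+s\ge m$. All cells are now colored, and the number of colored edges is at most
\[
 \sum_\alpha(m-a_\alpha)+\sum_\alpha(m-e_\alpha)=m^3.
\]

Let $G'$ consist of the uncolored edges. There are $q=n^2-2m^2$ unused colors, and
\[
 |E(G')|-q(3m-n)\ge3m^2k-m^3-q(3m-n)=(n-2m)(n^2-mn-m^2)\ge0.
\]
By Lemma~\ref{lem:balance}, we are done if $G'$ has a proper edge-coloring with $q$ colors. If $k>m$, Vizing's theorem, applied to each copy of $K_{m,m,m}$, colors $G$ with
\[
 k(2m+1)\le2km+k^2-m^2=q
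\]
colors.

Suppose then that $k=m$. Now $q=2m^2$, and we allot two unused colors $g_\alpha,h_\alpha$ to each cycle $Z_\alpha$. Note that $Z_\alpha$ has lost an edge unless $\alpha$ is vacant and $c_\alpha$ is not rare. So under the first alternative of \eqref{eq:pairing}, what remains of each cycle is a union of paths, and $G'$ is properly colorable with $q$ colors.

Under the second alternative, at most one of $c_\alpha$ and $f_\alpha$ has taken edges. Hence at least $2m$ edges of each $Z_\alpha$ remain, and we treat each cycle separately. If $Z_\alpha$ has lost an edge or has even length, color its remaining edges properly with $g_\alpha$ and $h_\alpha$. By Lemma~\ref{lem:balance} we may give each color at least $m$ edges.

Otherwise $m\ge3$ is odd, no edge of $Z_\alpha$ is colored, and the class of $f_\alpha$ is exactly $R_\alpha$. Write $Z_\alpha=u_1u_2\cdots u_{3m}u_1$, so that the cells of $R_\alpha$ are $T_p=\{u_{3p-2},u_{3p-1},u_{3p}\}$. Recolor $R_\alpha$ and color $Z_\alpha$ as follows:
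\begin{align*}
 f_\alpha&:\quad T_3,\dots,T_m,\quad u_1u_2,\ u_3u_4,\ u_5u_6;\\
 g_\alpha&:\quad T_1,\quad u_4u_5,\ u_6u_7,\ \dots,\ u_{3m-1}u_{3m};\\
 h_\alpha&:\quad T_2,\quad u_2u_3,\quad u_7u_8,\ u_9u_{10},\ \dots,\ u_{3m-2}u_{3m-1},\quad u_{3m}u_1.
\end{align*}
Every cell of $R_\alpha$ and every edge of $Z_\alpha$ is used once. Each of the three classes partitions $V$, so it has $3a+2s=3m$ and satisfies \eqref{eq:size}.
\end{proof}

\section{Orthogonal hypercubes}

Put $H=[m]$ and $K=[n]\setminus H$. We use the theorem of Chowla, Erd\H os, and Straus \cite{CES} that, for each $t$, there are $t+1$ mutually orthogonal Latin squares of every sufficiently large order.

\smallbreakheading{A family with controlled old pairs}

\begin{lemma}\label{lem:frame}
Let $m$ be sufficiently large in terms of $t$, let $d\ge3$, and let $n\ge2m$. There are mutually orthogonal layer-rainbow hypercubes $A_1,\dots,A_t$ on the cells $[n]^d$ and the symbols $[n]^{d-1}$ such that:
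\begin{enumerate}
\item[(a)] each $A_j$ restricts on $H^d$ to a layer-rainbow hypercube with symbols $H^{d-1}$;
\item[(b)] if the entries of $A_i$ and $A_j$ in a cell outside $H^d$ both lie in $H^{d-1}$, then they agree in their last $d-2$ components.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct Latin squares $F_1,\dots,F_t$ of order $n$ by the classical method of prolongation along transversals. Take mutually orthogonal Latin squares $X_1,\dots,X_t,Z$ of order $k$ with rows and columns indexed by $K$. Let the $X_j$ have symbols $[k]\supseteq H$, and let $Z$ have symbols $K$. For $x,z\in K$, put
\[
 F_j(x,z)=\begin{cases}X_j(x,z),&X_j(x,z)\in H,\\ Z(x,z),&\text{otherwise.}\end{cases}
\]
Whenever $X_j(x,z)=h\in H$, also put $F_j(x,h)=F_j(h,z)=Z(x,z)$. On $H\times H$, let the $F_j$ be mutually orthogonal Latin squares with symbols $H$. The cells with $X_j=h$ form a transversal of $Z$, so each $F_j$ is a Latin square with a subsquare on $H$. For $i\ne j$ these squares have the following property.
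\begin{itemize}
\item[$(*)$] A pair of entries $(F_i(x,z),F_j(x,z))\notin K\times K$ occurs only at cells of $(H\times H)\cup(K\times K)$, and at most once in each of these two blocks. In $H\times H$ both entries lie in $H$.
\end{itemize}
Indeed, on $K\times K$ such a pair is a pair of entries of $(X_i,X_j)$, $(X_i,Z)$, or $(Z,X_j)$, according to which of its members lie in $H$.

Next take mutually orthogonal Latin squares $Y_1,\dots,Y_t$ on $[n]$, and a Latin square $U$ on $[n]$ with a subsquare on $H$. Obtain $U_j$ from $U$ by shifting the first $m$ rows cyclically through $j$ places. We may assume $t\le m$, and then for $i\ne j$,
\begin{equation}\label{eq:agree}
 U_i(x,y)=U_j(x,y)\quad\Longleftrightarrow\quad x\in K.
\end{equation}
Define
\[
 A_j(x,y,z,w_4,\dots,w_d)=\bigl(F_j(x,z),\,B_j(x,y,z),\,U(x,w_4),\dots,U(x,w_d)\bigr),
\]
where $B_j(x,y,z)=U_j(x,y)$ if $F_j(x,z)\in H$, and $B_j(x,y,z)=Y_j(x,y)$ otherwise.

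The first component of a symbol tells us which Latin square supplied the second. As in Lemma~\ref{lem:product}, the symbol and any one coordinate therefore determine $x$, and the symbol and $x$ determine the cell. So $A_j$ is layer-rainbow. Its entries on $H^d$ lie in $H^{d-1}$, which proves (a).

For orthogonality it suffices to recover $x$ from the entries of $A_i$ and $A_j$. If both first components lie in $K$, the second components are $Y_i(x,y)$ and $Y_j(x,y)$, and these determine $x$. If exactly one lies in $K$, then $(*)$ determines $(x,z)$. If both lie in $H$, then \eqref{eq:agree} tells us whether $x\in K$, and $(*)$ again determines $(x,z)$.

Finally, suppose that both entries lie in $H^{d-1}$. If $x\in H$, the subsquares of $F_j$, $U_j$, and $U$ force all the other coordinates into $H$. So for a cell outside $H^d$ we have $x\in K$, and (b) follows from \eqref{eq:agree}.
\end{proof}

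\smallbreakheading{Relabeling the given symbols}

The next lemma is a balanced coloring statement; see \cite{FK} for such colorings of bipartite graphs.

\begin{lemma}\label{lem:groups}
Suppose that $(d,t)=(3,2)$ or $d\ge4$, and let $m$ be sufficiently large in terms of $t$. Let $\Gamma$ be a $t$-partite graph with parts $S_1,\dots,S_t$ of size $m^{d-1}$, in which every vertex has exactly $m$ neighbors in each other part. Then $\Gamma$ has a proper vertex-coloring with $m^{d-2}$ colors in which every color appears $m$ times in every part.
\end{lemma}

\begin{proof}
Suppose first that $d\ge4$, and color the parts one at a time. To color $S_j$, we match its vertices with $m^{d-1}$ places, $m$ for each color. The earlier parts forbid at most $(t-1)m^2$ places for each vertex, and at most $(t-1)m^2$ vertices for each place. For $m\ge2t$ this is at most $m^{d-1}/2$. The bipartite graph of allowed assignments thus has minimum degree at least half the size of a side, and it has a perfect matching.

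Now let $(d,t)=(3,2)$. Choose a uniformly random bijection $S_1\to[m]\times[m]$, and color each vertex by its first coordinate. A vertex of $S_2$ \emph{sees} the colors of its neighbors. For $J\subseteq[m]$, let $N_J$ be the number of vertices of $S_2$ that see every color in $J$. For fixed $i$, the probability that a given vertex sees none of $i$ given colors is
\[
 \binom{m^2-im}{m}\bigg/\binom{m^2}{m}=e^{-i}+o(1).
\]
By inclusion--exclusion, $\mathbb E N_J=((1-1/e)^{|J|}+o(1))m^2$ for $|J|\le3$. Also, the expected number of colors seen by a vertex is $(1-1/e+o(1))m$.

We use the following standard form of the bounded differences inequality \cite{McD89}. Let $X$ be a function of a uniformly random sequence of $\ell$ distinct elements of a finite set. If replacing one term, or exchanging two terms, changes $X$ by at most $C$, then
\[
 \mathbb P(X\ge\mathbb EX+\lambda)\le\exp\bigl(-\lambda^2/(2\ell C^2)\bigr).
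\]
For $|J|\le3$, the variable $N_J$ depends only on the $\ell\le3m$ vertices with colors in $J$, and we may take $C=2m$. The number of colors seen by a vertex depends only on the images of its $\ell=m$ neighbors, and we may take $C=1$. Deviations of $0.04m^2$ and $0.04m$, respectively, thus have probability $e^{-\Omega(m)}$.

We have $1-1/e<0.64$ and $(1-1/e)^3<0.255$, and there are only $O(m^3)$ variables to consider. So for large $m$ some coloring of $S_1$ has the following properties: $N_J\le0.7m^2$ when $|J|=1$; $N_J\le0.3m^2$ when $|J|=3$; and every vertex of $S_2$ sees at most $0.7m$ colors. Since $N_J$ does not increase as $J$ grows, it follows that
\begin{equation}\label{eq:hall}
 N_J\le m(m-|J|)\qquad\text{for every }J\subseteq[m].
\end{equation}
Indeed, the case $J=\varnothing$ is trivial, the first property covers $|J|\in\{1,2\}$, the second covers $3\le|J|\le0.7m$, and the third gives $N_J=0$ for $|J|>0.7m$.

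It remains to match $S_2$ with the $m^2$ places so that no vertex receives a color that it sees. Given a nonempty $W\subseteq S_2$, let $J$ be the set of colors seen by all its members. Exactly $m(m-|J|)$ places are allowed for some member of $W$, and $|W|\le N_J$. Thus \eqref{eq:hall} is Hall's condition, and the matching exists.
\end{proof}

\smallbreakheading{Embedding at every order $n\ge2m$}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Necessity follows from Theorem~\ref{thm:complete}. Let $n\ge2m$, and let $L_1,\dots,L_t$ be the given hypercubes, with disjoint symbol sets $S_1,\dots,S_t$. Join two symbols from different sets when they occur in a common cell; for two cubes this is the symbol-pair graph of \cite{B}. Each symbol occurs in $m$ cells, so by orthogonality it has exactly $m$ neighbors in each other set.

Color this graph by Lemma~\ref{lem:groups}, using $H^{d-2}$ as the set of colors. Relabel each $S_j$ bijectively by $H^{d-1}$ so that the last $d-2$ components of a label are the color of the symbol. For $i\ne j$, the entries of $L_i$ and $L_j$ in any cell then differ in at least one of those components.

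Take $A_1,\dots,A_t$ from Lemma~\ref{lem:frame}, and replace the restriction of $A_j$ to $H^d$ by $L_j$. By (a), the new arrays are layer-rainbow. Fix $i\ne j$. No ordered pair is repeated inside $H^d$, because $L_i$ and $L_j$ are orthogonal. None is repeated outside $H^d$, because $A_i$ and $A_j$ are orthogonal. By (b) and the choice of labels, no pair occurs both inside and outside. The new arrays are therefore mutually orthogonal, and they contain $L_1,\dots,L_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A.~Bahmanian, \emph{Sharp embeddings of layer-rainbow cubes and orthogonal pairs}, arXiv:2209.06404.

\bibitem{BCruse} A.~Bahmanian, \emph{Toward a three-dimensional counterpart of Cruse's theorem}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{BSym} A.~Bahmanian, \emph{Extending symmetric layer-rainbow Latin cubes}, arXiv:2609.09621.

\bibitem{BR} A.~Bahmanian and C.~A. Rodger, \emph{Embedding factorizations for 3-uniform hypergraphs}, J. Graph Theory \textbf{73} (2013), 216--224.

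\bibitem{BS} A.~Bahmanian and S.~Suda, \emph{Sudoku analogues of Baranyai's theorem}, arXiv:2609.23975.

\bibitem{Baranyai} Z.~Baranyai, \emph{The edge-coloring of complete hypergraphs I}, J. Combin. Theory Ser. B \textbf{26} (1979), 276--294.

\bibitem{CES} S.~Chowla, P.~Erd\H os, and E.~G. Straus, \emph{On the maximal number of pairwise orthogonal Latin squares of a given order}, Canad. J. Math. \textbf{12} (1960), 204--208.

\bibitem{Evans} T.~Evans, \emph{Embedding incomplete Latin squares}, Amer. Math. Monthly \textbf{67} (1960), 958--961.

\bibitem{FK} U.~Feige and S.~Kogan, \emph{Balanced coloring of bipartite graphs}, J. Graph Theory \textbf{64} (2010), 277--291.

\bibitem{HH} R.~H\"aggkvist and T.~Hellgren, \emph{Extensions of edge-colourings in hypergraphs I}, Combinatorics, Paul Erd\H os is Eighty, Vol.~1, J\'anos Bolyai Math. Soc., 1993, 215--238.

\bibitem{Hall} M.~Hall, \emph{An existence theorem for Latin squares}, Bull. Amer. Math. Soc. \textbf{51} (1945), 387--388.

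\bibitem{Hilton} A.~J.~W. Hilton, \emph{Outlines of Latin squares}, Ann. Discrete Math. \textbf{34} (1987), 225--242.

\bibitem{Kishen} K.~Kishen, \emph{On the construction of Latin and hyper-Graeco-Latin cubes and hypercubes}, J. Indian Soc. Agric. Statistics \textbf{2} (1949), 20--48.

\bibitem{McD72} C.~McDiarmid, \emph{The solution of a timetabling problem}, J. Inst. Math. Appl. \textbf{9} (1972), 23--34.

\bibitem{McD89} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\bibitem{WFW} X.~Wang, T.~Feng, and S.~Wang, \emph{Embedding arbitrary edge-colorings of hypergraphs into regular colorings}, arXiv:2409.10950.

\end{thebibliography}

\end{document}
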